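\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{defin}[tm]{Definition}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\S{\mathcal S}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\ul{{\rm ul}}

\title{Parabolic-parabolic chemotaxis model with time periodic logistic source on $\R^N$: attraction can speed up spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the speed of invasion in the attractive Keller-Segel system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(t)-b(t)u),& x\in\R^N,\\
\tau v_t=\Delta v-\lambda v+\mu u,& x\in\R^N,
\end{cases}
\]
where $a$ and $b$ are periodic, $b>0$, and $a$ has mean $\hat a>0$. Without chemotaxis the spreading speed is $2\sqrt{\hat a}$. We show that attraction can raise it, although the medium is homogeneous in space. There is an absolute constant $c_*>2$ such that, for all $\tau,\chi,\mu,\lambda>0$ and all small $\hat a$, one can choose smooth $a$ and $b$ for which every nontrivial nonnegative solution on the line spreads at speed at least $c_*\sqrt{\hat a}$. The same holds for bounded radial solutions in $\R^N$, and every transition front has least mean speed greater than $c_*\sqrt{\hat a}$. The function $a$ in our construction changes sign. Equivalently, the growth rate is a positive constant and the signal is secreted in periodic pulses. The effect comes from the memory of the signal and is absent when $\tau=0$.
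\end{abstract}

\section{Introduction and the Statements of the Main Results}

We study the Keller-Segel system \cite{KeSe} with a time dependent logistic source,
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(t)-b(t)u),& x\in\R^N,\\
\tau v_t=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\end{equation}
Here $u$ is the density of a species and $v$ is the concentration of an attractant which the species secretes. The positive constants $\chi,\lambda,\mu$ are the sensitivity, the degradation rate and the production rate, and $\tau\ge0$ is the relaxation time of the signal.

For $\chi=0$ the first equation is the Fisher-KPP equation \cite{Fisher,KPP}. If its coefficients are periodic and $a$ has mean $\hat a>0$, then compactly supported populations spread at the speed $2\sqrt{\hat a}$ of the linearization at $u=0$, and this is also the minimal speed of fronts. See \cite{ArWe,Nad}, and \cite{NaRo} for general time dependence.

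Whether chemotaxis changes this speed is a central question about \eqref{P}. Salako and Shen raised it for heterogeneous logistic sources in \cite{SaShI}. In \cite{SaShIII} they constructed transition fronts for $\tau=0$, positive time dependent coefficients and weak chemotaxis. They showed that the minimal least mean speed is the Fisher-KPP speed when $\lambda$ is large.

The results for constant coefficients point the same way. For $\tau=0$ and $N=1$, Salako, Shen and Xue \cite{SaShXu} proved that the spreading speed is $2\sqrt a$ if, for instance, $b>\chi\mu$ and $\lambda\ge a$. They conjectured that in their model the attractant never increases the speed. For $\tau=1$, Shen and Xue \cite{ShXu} obtained the spreading speed $2\sqrt a$ when $b>N\chi\mu/4$. For $\tau\ge0$, the minimal wave speed is $2\sqrt a$ when $b>2\chi\mu$ and $\tau\ge\frac12(1-\lambda/a)_+$, see \cite{SaSh20}. Related work includes \cite{HaHe,He,HeRe} on nonlocal advection and strong attraction, and \cite{Sh26,XuZh} on nonlinear variants and shifting habitats. Faster propagation has been proved for repulsion \cite{He,GrHeTu}, and observed numerically for a consumed signal \cite{HaShZh}. We know of no earlier example in which a self-produced attractant speeds up a Fisher-KPP invasion in a spatially homogeneous medium.

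The purpose of this paper is to give such an example for every $\tau>0$. Thus the linearization at $u=0$ does not determine the speed of \eqref{P}.

\subsection{Notations and standing assumptions}

We write $\|\cdot\|_r$ for the norm of $C^r_b(\R^N)$, so that $\|\cdot\|_0$ is the supremum norm, and $\Gamma_t$ for the heat kernel. Initial functions $(u_0,v_0)$ are always nonnegative, with $u_0$, $v_0$ and $\nabla v_0$ bounded and uniformly continuous. Standard semigroup theory gives a unique nonnegative classical solution, which continues as long as $\|u\|_0$ stays bounded.

The coefficients will satisfy the following assumption.

\medskip
\noindent{\bf (H)} {\it $a$ and $b$ are smooth and periodic with a common period, $b>0$, and the mean $\hat a$ of $a$ is positive.}
\medskip

We denote by $u^*(t)$ the positive periodic solution of $u'=u(a-bu)$.

For $N=1$, a bounded nonnegative entire solution of \eqref{P} is called a {\it front} if, for some function $C(t)$,
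\begin{equation}\label{front}
\inf_{t\in\R}u(C(t),t)>0,\qquad \lim_{z\to\infty}\sup_{t\in\R}u(C(t)+z,t)=0 .
\end{equation}
Its {\it least mean speed} is
\[
\underline c=\liminf_{t-s\to\infty}\frac{C(t)-C(s)}{t-s}.
\]
A bounded transition front connecting $0$ and $u^*(t)$ in the sense of \cite{SaShIII} satisfies \eqref{front} after a constant is subtracted from $C(t)$.

\subsection{Main results}

\begin{tm}\label{T1}
There is an absolute constant $c_*>2$ with the following property. For every $\tau>0$ and $N\ge1$ there is $\ep_0>0$ such that, for all $\chi,\mu,\lambda>0$ and $0<\hat a<\ep_0\lambda/\tau$, there are functions $a,b$ satisfying {\bf (H)}, with $a$ of mean $\hat a$, for which the following hold.
\begin{itemize}
\item[(1)] On the line, every solution of \eqref{P} with $u_0\not\equiv0$ is global and bounded, and
\begin{equation}\label{spread}
\liminf_{t\to\infty}\ \inf_{|x|\le c_*\sqrt{\hat a}\,t}u(x,t)>0 .
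\end{equation}
\item[(2)] In $\R^N$, every bounded global radially symmetric solution with $u_0\not\equiv0$ satisfies \eqref{spread}. The solution is global and bounded whenever $u_0\le u^*(0)$ and $v_0=0$.
\end{itemize}
\end{tm}

The second theorem excludes fronts with speeds near the Fisher-KPP speed.

\begin{tm}\label{T2}
With the coefficients of Theorem \ref{T1}, system \eqref{P} on the line has no front with least mean speed $\underline c\le c_*\sqrt{\hat a}$.
\end{tm}

\begin{rk}\label{rk}\rm
\begin{itemize}
\item[(1)] Theorem \ref{T1} covers compactly supported data of arbitrarily small size. Part (1) also applies to planar solutions in $\R^N$. The relaxation time $\tau$ may be as small as we please.

\item[(2)] The restriction $\tau>0$ is necessary. If $\tau=0$ and $N=1$, then $v=K*u$ with $K$ even and decreasing on $(0,\infty)$. For $\kappa>0$ and compactly supported data,
\[
\int uv_xe^{\kappa x}dx=\frac12\iint u(x)u(y)K'(x-y)(e^{\kappa x}-e^{\kappa y})\,dx\,dy\le0 .
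\]
Taking $\kappa=\sqrt{\hat a}$ gives $\int ue^{\kappa x}dx\le Ce^{2\hat at}$, which contradicts \eqref{spread}. This elementary observation is not used below, and we claim no novelty for it.

\item[(3)] The mechanism is as follows. In units where $\hat a=1$, the population first grows and diffuses freely for a long time $T$. A short burst of competition then cuts it down to a plateau. A pulse of signal makes the plateau rise slightly towards its edge. A second, stronger pulse records this tilted profile in $v$. The recorded profile does not move while the cells climb it, so the cells in a layer of length $T^{3/4}$ gather at the edge. The signal then decays and releases them. Diffusion of the cluster during the next period costs only a factor $T^{1/2}$. Hence the front gains a distance of order $\log T$ in each period.

Transport by a potential that is switched on and off is familiar from flashing ratchets \cite{Rei}, and moving a density up its own gradient is the idea of the mean shift method \cite{FuHo}. Here the potential is generated by the solution, and no spatial asymmetry is imposed.

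\item[(4)] Our $a(t)$ changes sign, so it does not satisfy the positivity assumption of \cite{SaShIII}. Also, $\inf b$ is much smaller than $\chi\mu/\tau$. By \eqref{change} below, the theorems hold equally for a constant positive growth rate, with a positive periodic production rate $\mu(t)$ and a positive periodic $b(t)$.

\item[(5)] We do not settle whether acceleration can occur with constant coefficients and $\tau>0$. We also do not treat nonradial localized data for $N\ge2$. The value of $c_*-2$ given by the proof is extremely small, and the best value is unknown.
\end{itemize}
\end{rk}

Section 2 studies an explicit map which describes one period in a singular limit. Section 3 constructs coefficients for which the period map of \eqref{P} is close to this map. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{A limiting period map}

Let $T$ be large and put
\[
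P=T+1,\quad L=T^{3/4},\quad \Lambda=5L,\quad \eta=T^{-1/10},\quad k=e^{4L},\quad D=e^{3L}.
\]
Then $\log T\ll\Lambda\ll\eta^2T\ll\eta T\ll T$. In this section $c$ and $C$ are positive absolute constants, and all inequalities hold once $T$ exceeds an absolute constant.

For $f\ge0$ with bounded derivatives, let $X(t,x)$ solve $\dot X=\nabla f(X)$, $X(0,x)=x$. Let $\G_sf$ be the density of the image of $f\,dx$ under $X(s,\cdot)$. Then
\begin{align}
(\G_sf)(X(s,x))&=f(x)\exp\Big(-\int_0^s\Delta f(X(t,x))\,dt\Big),\label{jac}\\
|X(s,x)-x|^2&\le s\,[f(X(s,x))-f(x)].\label{disp}
\end{align}
The second relation follows from $\frac d{dt}f(X)=|\dot X|^2$.

For a continuous function $0\le\phi\le2L$ on $\R^N$ define
\begin{equation}\label{Sdef}
\begin{gathered}
h=e^T\Gamma_T*\phi,\qquad f=\frac h{1+h},\qquad g=\G_2f,\qquad \tilde g=\G_kg,\\
\tilde h=e\,\Gamma_1*\tilde g,\qquad \S\phi=\frac{\tilde h}{1+\tilde h/L}.
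\end{gathered}
\end{equation}
For fixed $T$, these functions are bounded in every $C^r_b$, uniformly in $\phi$, and $0\le\S\phi\le L$. We also set
\[
\mathcal E(\phi)=\|h\|_0+2\|\nabla f\|_0+k\|\nabla g\|_0+\|\tilde h\|_0 .
\]

In the rest of this section $N=1$, and $m_\phi(y)=\int_{y-1}^{y+1}\phi$.

\begin{lem}\label{elem}
\begin{itemize}
\item[(i)] If $|x-y|\le4T$, then $h(x)\ge cT^{-1/2}m_\phi(y)e^{T-(x-y)^2/4T}$.
\item[(ii)] If $|s|\le5$ and $0\le j\le2$, then $|h^{(j)}(x+s)|\le C(h(x)+e^{-T})$. Consequently $|f''|\le C$ and $g(X(2,x))\le Cf(x)\le C$, where $X$ is the flow of $f'$.
\item[(iii)] $m_h(x)\ge h(x)$.
\item[(iv)] If $\tilde g$ has mass at least $M$ in $[x-A,x+A]$, then $m_{\S\phi}(x)\ge c_A\min\{M,L\}$, where $c_A>0$ depends only on $A$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (iv) follow from the formula for the heat kernel. For (ii), we have $|\Gamma_T^{(j)}(z+s)|\le C\Gamma_T(z)$ when $|z|\le4T$. The range $|z|>4T$ contributes at most $CLe^{-3T}$ to $h^{(j)}$. The consequences follow from $f=h/(1+h)$ and \eqref{jac}. For (iii), integrate the inequality
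\[
\Gamma_T(z+s)+\Gamma_T(z-s)\ge2e^{-s^2/4T}\Gamma_T(z)
\]
over $0\le s\le1$.
\end{proof}

The two gradient flows may carry mass backwards over long distances. The next lemma limits the resulting loss.

\begin{lem}\label{survive}
For every $x_*\in\R$ there is $x'\in[x_*,x_*+D]$ such that
\[
m_{\S\phi}(x')\ge c\min\{h(x_*),e^{-\Lambda}\}.
\]
\end{lem}

\begin{proof}
Suppose first that $h\le e^{-\Lambda}$ somewhere in $[x_*,x_*+D]$, and let $x'$ be the first such point. Then $h(x')=\min\{h(x_*),e^{-\Lambda}\}$. By Lemma \ref{elem}(ii), $f\le h\le Ce^{-\Lambda}$ on $[x'-5,x'+5]$. By \eqref{disp}, a trajectory of the first flow which starts or ends in $[x'-4,x'+4]$ moves by less than $1$. Hence $g\le Ce^{-\Lambda}$ on that interval.

By \eqref{disp} again, a trajectory of the second flow starting in $[x'-2,x'+2]$ moves by at most $(Cke^{-\Lambda})^{1/2}<1$. So the mass of $f$ in $[x'-1,x'+1]$ ends in $[x'-3,x'+3]$. This mass is at least $h(x')/2$ by Lemma \ref{elem}(iii), and (iv) gives the claim.

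Otherwise $f\ge e^{-\Lambda}/2$ on all of $[x_*,x_*+D]$. By \eqref{disp}, the two flows together move each point by at most $C\sqrt k<D/3$. The mass in the middle third therefore stays in $[x_*,x_*+D]$. Some subinterval of length $2$ then carries $\tilde g$-mass at least $ce^{-\Lambda}$, and (iv) applies again.
\end{proof}

If $\sup_ym_\phi(y)\to0$ with $T$ fixed, then all the functions in \eqref{Sdef} tend to zero in every $C^r_b$. We may therefore choose $m_*=m_*(T)\in(0,e^{-2T}]$ such that
\begin{equation}\label{mstar}
\sup_y m_\phi(y)\le m_*\quad\Longrightarrow\quad\mathcal E(\phi)\le\tfrac12 .
\end{equation}

\begin{defin}
A point $y$ is a {\rm marker} of $\phi$ if $m_\phi(y)\ge m_*$. Its {\rm score} is
\[
J_\phi(y)=y+\frac1{1-\eta}\log\frac{m_\phi(y)}L .
\]
\end{defin}

Since $m_*\le m_\phi(y)\le4L$, the score of a marker differs from its position by a bounded amount. The following proposition is the main step of the paper. It requires no information on the shape of $\phi$.

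\begin{prop}\label{gain}
Let $0\le\phi\le2L$ and let $y$ be a marker of $\phi$. Then there is $y'$ such that
\[
|y'-y|\le2D,\qquad m_{\S\phi}(y')\ge4m_*,\qquad J_{\S\phi}(y')\ge J_\phi(y)+2T+\tfrac16\log T .
\]
\end{prop}

\begin{proof}
Write $m=m_\phi(y)$. The proof has five steps.

\smallskip
\noindent{\bf Step 1.} We treat the case $m\le e^{-3\eta T}$.

Take $x_*=y+2(1-\eta)T$. By Lemma \ref{elem}(i),
\[
h(x_*)\ge q:=cT^{-1/2}me^{(2\eta-\eta^2)T},
\]
and $q\le e^{-\Lambda}$. Lemma \ref{survive} gives $y'\in[x_*,x_*+D]$ with $m_{\S\phi}(y')\ge cq\ge4m$. The score increases by at least
\[
T\Big(1-\eta+\frac1{1-\eta}\Big)-C\log T\ge2T+\eta^2T-C\log T .
\]
This proves the proposition in the present case.

\smallskip
\noindent{\bf Step 2.} We reduce to the case in which no nearby marker has a much higher score.

If $m>e^{-3\eta T}$, apply Lemma \ref{survive} with $x_*=y+2T$. Since $m\le4L$, we obtain a point $y'$ with
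\[
m_{\S\phi}(y')\ge c\min\{T^{-1/2}m,e^{-\Lambda}\}\ge me^{-3\Lambda/2}\ge4m_* .
\]
Its score is at least $J_\phi(y)+2T-2\Lambda$. Together with Step 1, this shows that every marker has a successor within distance $2T+D$, with local mass at least $4m_*$ and a gain in score of at least $2T-2\Lambda$.

Consequently we are done if some marker within distance $20T$ of $y$ has score at least $J_\phi(y)+3\Lambda$. Assume from now on that there is no such marker and that $m>e^{-3\eta T}$. Translate so that $J_\phi(y)=0$. Then
\begin{gather}
m=Le^{-(1-\eta)y},\qquad -2\le y\le4\eta T,\label{low}\\
m_\phi(z)\le e^{-2T}+e^{4\Lambda-(1-\eta)z}\qquad\text{for }|z|\le12T.\label{up}
\end{gather}

\smallskip
\noindent{\bf Step 3.} We show that $h$ is almost exponential near $2T$.

For $|\xi|\le\eta T$ put
\[
H(\xi)=e^\xi h(2T+\xi)=\int e^z\,\Gamma_T(z-\xi)\phi(z)\,dz .
\]
Lemma \ref{elem}(i) and \eqref{low} give $H(\xi)\ge cLT^{-1/2}e^{\eta y-(y-\xi)^2/4T}$. Hence
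\begin{equation}\label{Hlow}
H(0)\ge cT^{1/4},\qquad H(\xi)\ge e^{-7\eta^2T}.
\end{equation}

We claim that, for $0\le j\le3$,
\begin{equation}\label{tail}
\int_{|z|\ge\sqrt\eta\,T}e^z|\Gamma_T^{(j)}(z-\xi)|\phi(z)\,dz\le e^{-\eta T/10}.
\end{equation}
The range $z\le-\sqrt\eta\,T$ contributes at most $2Le^{-\sqrt\eta\,T}$. For $z\ge\sqrt\eta\,T$ we have $|\Gamma_T^{(j)}(z-\xi)|\le e^{-z^2/5T}$. So the range $z\ge10T$ contributes at most $2Le^{-10T}$. On the remaining range we sum over unit intervals and use \eqref{up}. The result is at most
\[
CT\sup_{z\ge\sqrt\eta\,T}\big(e^{-2T+z-z^2/5T}+e^{4\Lambda+\eta z-z^2/5T}\big)\le CT\big(e^{-3T/4}+e^{4\Lambda-\eta T/6}\big).
\]
This proves \eqref{tail}.

For $|z|\le\sqrt\eta\,T$ and $1\le j\le3$ we have $|\Gamma_T^{(j)}(z-\xi)|\le C\sqrt\eta\,\Gamma_T(z-\xi)$. With \eqref{Hlow} and \eqref{tail}, this yields
\[
|H^{(j)}(\xi)|\le C\sqrt\eta\,H(\xi),\qquad |\xi|\le\eta T,\quad 1\le j\le3 .
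\]
Moreover, \eqref{up} and \eqref{tail} give $\log H(0)\le5\Lambda+\eta^{3/2}T$. Since $(\log h)'=-1+O(\sqrt\eta)$ on $[2T-\eta T,2T+\eta T]$, there is a point
\begin{equation}\label{edge}
y'=2T+\xi_0,\qquad \tfrac15\log T\le\xi_0\le\tfrac12\eta T,\qquad h(y')=1.
\end{equation}

In Steps 4 and 5 we measure positions from $y'$. The function $E=1/h$ then satisfies
\begin{equation}\label{E}
E(0)=1,\qquad E^{(j)}=(1+O(\sqrt\eta))E\quad\text{on }[-3L,3L],\quad 1\le j\le3 .
\end{equation}

\smallskip
\noindent{\bf Step 4.} We show that the first flow tilts the plateau towards its edge.

Let $A$ be a large absolute constant, and let $\omega$ stand for any quantity bounded by $C(\sqrt\eta+e^{-A/2})$. On $[-3L,-A]$ we have $E\le e^{-A/2}$. Since $f=1/(1+E)$, \eqref{E} gives
\[
f^{(j)}=-(1+\omega)E\quad\text{on }[-3L,-A],\qquad 1\le j\le3 .
\]
Let $X$ be the flow of $f'$. For $-2L\le s\le-A$ and $0\le t\le2$, the point $X(t,s)$ lies in $[s-4E(s),s]$. Thus $E(X)=(1+\omega)E(s)$ and $\partial_sX=1+\omega$. Differentiating \eqref{jac}, we find
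\begin{align*}
\partial_s\log g(X(2,s))&=\frac{f'(s)}{f(s)}-\int_0^2f'''(X)\,\partial_sX\,dt\\
&=(-1+2+\omega)E(s)\ge\tfrac12E(s).
\end{align*}
Also $g(X(2,s))\ge f(s)\ge\frac12$, because $f''<0$ along the trajectory. On the interval $I=X(2,[-2L,-A])$ we therefore have
\begin{equation}\label{tilt}
g\ge\tfrac12,\qquad g'\ge\tfrac18e^{-3L},\qquad |I|\le3L,\qquad \int_Ig=\int_{-2L}^{-A}f\ge\tfrac12L .
\end{equation}

\smallskip
\noindent{\bf Step 5.} We show that the second flow gathers this mass at the edge.

By Lemma \ref{elem}(ii), $g(X(2,A))\le Cf(A)\le Ce^{-A/2}<\frac12$. In view of \eqref{tilt}, $g'$ vanishes at some point between $X(2,-A)$ and $X(2,A)$. By \eqref{disp}, both of these points lie in $[-A-2,A+2]$.

A trajectory of $g'$ starting in $I$ leaves $I$ through its right endpoint within time $24Le^{3L}<k$. It keeps moving to the right and cannot cross a zero of $g'$. Hence $\tilde g$ has mass at least $L/2$ in $[-A-2,A+2]$.

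Lemma \ref{elem}(iv) now gives $m_{\S\phi}(y')\ge cL$. By \eqref{edge}, $J_{\S\phi}(y')\ge2T+\frac15\log T-C$, and $|y'-y|\le3T$. The proposition follows.
\end{proof}

We fix $T$ once and for all, so large that the results above hold and $\frac16\log T\ge10$. Set
\begin{equation}\label{cstar}
c_*=2+\frac5P .
\end{equation}
From now on constants may depend on $T$, $\tau$ and $N$.

\section{Construction of the logistic source}

Put $d=1/\tau$ and $\ep=\tau\hat a/\lambda$. Given smooth positive $P$-periodic functions $\sigma$ and $\beta$, consider
\begin{equation}\label{Q}
\begin{cases}
n_t=\Delta n-\nabla\cdot(n\nabla w)+n-\beta(t)n^2,\\
w_t=d\Delta w-\ep^{-1}w+\sigma(t)n .
\end{cases}
\end{equation}
The substitution
\begin{equation}\label{change}
u(x,t)=\frac{\tau\hat a}{\chi\mu}\,\sigma(\hat at)\,n(\sqrt{\hat a}\,x,\hat at),\qquad v(x,t)=\frac1\chi\,w(\sqrt{\hat a}\,x,\hat at)
\end{equation}
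transforms \eqref{Q} into \eqref{P} with
\[
a(t)=\hat a\Big(1+\frac{\sigma'(\hat at)}{\sigma(\hat at)}\Big),\qquad b(t)=\frac{\chi\mu}\tau\,\frac{\beta(\hat at)}{\sigma(\hat at)} .
\]
These coefficients satisfy {\bf (H)}, and $a$ has mean $\hat a$. It is therefore enough to study \eqref{Q}, in which the speed $c_*\sqrt{\hat a}$ becomes $c_*$.

Fix $0\le\rho\in C_c^\infty(0,1)$ with $\int\rho=1$, and let $\rho_\theta(t)=\theta^{-1}\rho(t/\theta)$. Let $\ep<1/64$, $0<\theta<\sqrt\ep/4$ and $0\le\sigma_0\le1$. For $0\le t\le P$ define
\begin{equation}\label{coef}
\begin{aligned}
\sigma(t)&=\sigma_0+\frac2\ep\,\rho_\theta(t-T-\theta)+\frac k\ep\,\rho_\theta(t-T-\sqrt\ep),\\
\beta(t)&=\ep+\ep^2\sigma(t)+\rho_\theta(t-T)+\frac1L\,\rho_\theta(t-P+\theta),
\end{aligned}
\end{equation}
and extend both periodically. The parameters are taken small in the order $\ep,\theta,\sigma_0$, each depending on the previous ones. In the end $\sigma_0$ will be positive.

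The first lemma describes one short burst.

\begin{lem}\label{burst}
Fix $\ep,B,M>0$, $K\ge0$ and $r\ge0$. Suppose that $\sigma=K\rho_\theta$ and $\beta=\ep+B\rho_\theta$ on $[0,\theta]$. Let $n_0\ge0$ and $\|n_0\|_{r+2}+\|w_0\|_{r+2}\le M$. Put $R(t)=\int_0^t\rho_\theta$ and
\[
\bar n=\frac{n_0}{1+BRn_0},\qquad \bar w=w_0+\frac KB\log(1+BRn_0).
\]
For small $\theta$, the solution of \eqref{Q} with data $(n_0,w_0)$ exists on $[0,\theta]$ and satisfies
\[
\|n-\bar n\|_r+\|w-\bar w\|_r+\sqrt\theta\,\|\nabla(w-\bar w)\|_r\le C\theta .
\]
Here $C$ and the threshold for $\theta$ depend only on the fixed quantities.
\end{lem}

\begin{proof}
We have $\bar n_t=-B\rho_\theta\bar n^2$ and $\bar w_t=\sigma\bar n$. Thus $p=n-\bar n$ and $q=w-\bar w$ vanish at $t=0$ and solve
\begin{align*}
p_t&=\Delta p-\nabla\cdot(p\nabla\bar w+n\nabla q)+p-\beta(n+\bar n)p+Q_1,\\
q_t&=d\Delta q-\ep^{-1}q+\sigma p+Q_2,
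\end{align*}
where
\[
Q_1=\Delta\bar n-\nabla\cdot(\bar n\nabla\bar w)+\bar n-\ep\bar n^2,\qquad Q_2=d\Delta\bar w-\ep^{-1}\bar w .
\]
Both $Q_1$ and $Q_2$ are bounded in $C^r_b$, uniformly in $\theta$.

Let $Z(t)$ be the left side of the asserted inequality. We use Duhamel's formula, the estimate $\|\nabla\Gamma_t*F\|_r\le Ct^{-1/2}\|F\|_r$, and the bound
\[
\sigma(s)+\beta(s)\le C\theta^{-1}\le C\theta^{-1/2}(t-s)^{-1/2},\qquad 0\le s<t\le\theta .
\]
As long as $Z\le1$, they give
\[
Z(t)\le C\theta+C\theta^{-1/2}\int_0^t(t-s)^{-1/2}Z(s)\,ds .
\]
In the variable $t/\theta\in[0,1]$, the singular Gronwall inequality \cite{Henry} yields $Z\le C\theta$. For small $\theta$ the condition $Z\le1$ therefore persists on $[0,\theta]$.
\end{proof}

The second lemma describes the motion after a pulse of signal.

\begin{lem}\label{transport}
Fix $s>0$ and $r\ge0$, and let $F\ge0$ range over a bounded subset of $C_b^{r+4}$. Suppose that $\sigma=0$ and $\beta=\ep$ on $[0,S]$, where $\sqrt\ep/2\le S\le\sqrt\ep$. Assume that $n(0)\ge0$ and that, as $\ep\to0$,
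\[
\|n(0)-F\|_{r+4}+\|\ep w(0)-sF\|_{r+4}\to0 .
\]
Then $\|n\|_0$ is bounded on $[0,S]$ independently of $\ep$, and
\[
\|n(S)-\G_sF\|_r\to0,\qquad\|w(S)\|_{r+4}\to0,\qquad\int_0^S\|\nabla w\|_0\,dt\le s\|\nabla F\|_0+o(1).
\]
The conclusions are uniform in $F$ if the hypotheses are.
\end{lem}

\begin{proof}
Since $w(t)=e^{-t/\ep}\Gamma_{dt}*w(0)$, the claims about $w$ follow, and $\int_0^S\|w\|_{r+4}\,dt\le C$. Differentiate the equation for $n$ in $x$ up to $r+2$ times. The maximum principle and Gronwall's inequality give $\|n(t)\|_{r+2}\le C$.

Let $\bar w=s\ep^{-1}e^{-t/\ep}F$ and $\bar n=\G_{s(1-e^{-t/\ep})}F$, so that $\bar n_t+\nabla\cdot(\bar n\nabla\bar w)=0$. Then $p=n-\bar n$ solves
\[
p_t+\nabla\cdot(p\nabla\bar w)=\Delta n+n-\ep n^2-\nabla\cdot(n\nabla(w-\bar w)).
\]
We have $\|w-\bar w\|_{r+2}\le\ep^{-1}e^{-t/\ep}(o(1)+Ct)$. So the right side tends to zero in $L^1(0,S;C_b^r)$. Since $\int_0^S\|\bar w\|_{r+2}\,dt\le C$, integration along characteristics gives $\|p(S)\|_r\to0$. Finally, $\bar n(S)-\G_sF\to0$ in $C^r_b$.
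\end{proof}

Define
\[
\K=\{(n,w):\ 0\le n\le2L,\ \|w\|_{20}\le\ep\},\qquad t_j=jP .
\]

\begin{prop}\label{period}
Let $\ep$, then $\theta$, then $\sigma_0$ be sufficiently small. Every solution of \eqref{Q} on $\R^N$ with $(n,w)(0)\in\K$ exists on $[0,P]$ and is bounded there by a constant independent of the data. Moreover $(n,w)(P)\in\K$ and, with $\phi=n(0)$,
\begin{gather}
\|n(P)-\S\phi\|_0\le m_*/2,\label{approx}\\
\int_0^P\big(\|\nabla w\|_0+\beta\|n\|_0\big)dt\le\mathcal E(\phi)+\tfrac12 .\label{intb}
\end{gather}
\end{prop}

\begin{proof}
First let $\sigma_0=0$. Below, $o(1)$ refers to $\ep\to0$ and is uniform over $\K$. For each $\ep$ we take $\theta$ so small that the errors in the four applications of Lemma \ref{burst} are at most $\ep$.

We begin with an observation about an interval $[0,S]$, $\frac12\le S\le T$, on which $\sigma=0$ and $\beta=\ep$. Suppose that $\|n(0)-F\|_0=o(1)$ with $F$ bounded, and that $\|w(0)\|_{r+2}=o(1)$. Then $\|w(t)\|_{r+2}=o(1)$ throughout, and the maximum principle bounds $n$. Duhamel's formula gives $\|n(S)-e^S\Gamma_S*F\|_0=o(1)$. Parabolic smoothing bounds $n(S)$ in $C_b^{r+1}$. By interpolation,
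\begin{equation}\label{quiet}
\|n(S)-e^S\Gamma_S*F\|_r=o(1).
\end{equation}

We now follow the solution through one period, using the notation \eqref{Sdef}.
\begin{enumerate}
\item By \eqref{quiet}, $\|n(T)-h\|_{18}=o(1)$.
\item Lemma \ref{burst} with $K=0$ and $B=1$ gives $\|n(T+\theta)-f\|_{16}=o(1)$. The signal is still $o(1)$ in $C_b^{20}$.
\item For the first pulse, $K=2/\ep$ and $B=2\ep$. Since $\ep^{-1}\log(1+2\ep f)\to2f$, Lemma \ref{burst} gives
\[
\|n-f\|_{14}+\|\ep w-2f\|_{14}=o(1)\quad\text{at }t=T+2\theta .
\]
By Lemma \ref{transport}, $\|n-g\|_{10}+\|w\|_{14}=o(1)$ at $t=T+\sqrt\ep$.
\item For the second pulse, $K=k/\ep$ and $B=k\ep$. The same two lemmas give $\|n-\tilde g\|_4+\|w\|_8=o(1)$ at $t=T+2\sqrt\ep$.
\item By \eqref{quiet}, $\|n(P-\theta)-\tilde h\|_2=o(1)$. Lemma \ref{burst} with $K=0$ and $B=1/L$ gives $\|n(P)-\S\phi\|_0=o(1)$.
\end{enumerate}
No signal is produced after the second pulse, so $\|w(P)\|_{20}\le C\ep^{-1}e^{-1/(2\ep)}\le\ep/2$.

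The same lemmas control the integral in \eqref{intb}. The two bursts with $K=0$ contribute at most $\|h\|_0+\|\tilde h\|_0+o(1)$. The two applications of Lemma \ref{transport} contribute at most $2\|\nabla f\|_0+k\|\nabla g\|_0+o(1)$. All other contributions are $o(1)$. Hence, for small $\ep$, all the assertions hold with room to spare when $\sigma_0=0$.

Now fix $\ep$ and $\theta$. The solutions just described are bounded in $C_b^0\times C_b^1$ on $[0,P]$, uniformly over $\K$. By Duhamel's formula and the singular Gronwall inequality, the solutions for small $\sigma_0>0$ exist on $[0,P]$ and differ from them by $O(\sigma_0)$ in that norm. Smoothing and interpolation give uniform convergence in $C_b^{20}$ at $t=P$ as $\sigma_0\to0$. This completes the proof.
\end{proof}

Next we show that, on the line, every solution enters $\K$.

\begin{prop}\label{absorb}
Let $N=1$, and let $\ep$, then $\theta$, then $\sigma_0$ be sufficiently small. Every solution of \eqref{Q} is global and bounded, and $(n,w)(t_j)\in\K$ for all $j\ge j_0$. The index $j_0$ depends on the data only through an upper bound for their supremum norms. In particular, a bounded entire solution lies in $\K$ at every $t_j$, $j\in\mathbb Z$.
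\end{prop}

\begin{proof}
Write $\|F\|_{p,\ul}=\sup_y\|F\|_{L^p(y-1,y+1)}$.

\smallskip
\noindent{\bf Step 1.} We obtain a local bound which does not depend on $\theta$.

Let $\kappa^2=d\ep^5/2$ and $\psi(x)=\operatorname{sech}\kappa(x-x_0)$, so that $|\psi'|\le\kappa\psi$ and $|\psi''|\le\kappa^2\psi$. Put $Y_1=\int n\psi$ and $Y_2=\int w^2\psi$. For small $\ep$, integration by parts, Young's inequality and $\beta\ge\ep$ give
\begin{align*}
Y_1'&\le2Y_1+\frac{\kappa^2}\ep\int w_x^2\psi-\frac34\beta\int n^2\psi,\\
Y_2'&\le-2d\int w_x^2\psi-(1-\ep^2\sigma)Y_2+\frac\sigma{\ep^2}\int n^2\psi .
\end{align*}
Let $Y=Y_1+\ep^4Y_2/4$. The gradient terms cancel in $Y'$, and $\ep^2\sigma\le\beta$. Therefore
\[
Y'\le-(1-\ep^2\sigma)Y+\int\Big(3n-\frac\ep2n^2\Big)\psi\le-(1-\ep^2\sigma)Y+C\ep^{-7/2}.
\]
Since $\int_0^P\ep^2\sigma\le P/2$, it follows that $Y(t)\le Ce^{-t/2}Y(0)+C\ep^{-7/2}$, uniformly in $x_0$. Thus $\|n\|_{1,\ul}$ and $\|w\|_{2,\ul}$ stay bounded. After a time depending only on the size of the data,
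\begin{equation}\label{ul}
\|n\|_{1,\ul}+\|w\|_{2,\ul}\le\ep^{-4}.
\end{equation}

\smallskip
\noindent{\bf Step 2.} We obtain a pointwise bound which does not depend on $\sigma_0$.

For $0<s\le1$ and $1\le p\le q\le\infty$, Young's inequality on unit intervals gives
\[
\|\partial_x^j\Gamma_s*F\|_{q,\ul}\le Cs^{-\frac j2-\frac12(\frac1p-\frac1q)}\|F\|_{p,\ul}.
\]
With $j=1$, $p=1$ and $q=4$ the exponent is $-7/8$. Duhamel's formula and Step 1 therefore bound $\|w_x\|_{4,\ul}$. Hence
\[
\|nw_x\|_{2,\ul}\le\|n\|_{4,\ul}\|w_x\|_{4,\ul}\le C\|n\|_0^{3/4}.
\]
Drop the term $-\beta n^2$ in Duhamel's formula for $n$, started at a time $s_0$, and put $A=\sup_{0<s\le1}s^{1/2}\|n(s_0+s)\|_0$. We get
\[
A\le C+CA^{3/4}\sup_{s\le1}\ s^{1/2}\int_0^s(s-s')^{-3/4}(s')^{-3/8}ds'\le C+CA^{3/4}.
\]
The same estimate holds on shorter intervals. So the solution is global and bounded. By \eqref{ul} and parabolic smoothing, eventually $\|n\|_{20}\le C(\ep,\theta)$, with a constant independent of the data and of $\sigma_0\le1$.

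\smallskip
\noindent{\bf Step 3.} We show that the solution enters $\K$.

On $[t_j-\frac34,t_j]$ we have $\sigma=\sigma_0$. For large $j$ and $t\in[t_j-\frac12,t_j]$, Duhamel's formula and \eqref{ul} give
\[
\|w(t)\|_{20}\le C\ep^{-4}e^{-1/(4\ep)}+\sigma_0C(\ep,\theta)\le\ep .
\]
In particular $|w_{xx}|\le1$. On $[t_j-\theta,t_j]$ we may thus compare $n$ with a solution of $z'=2z-\beta z^2$. Whatever its initial value, such a positive solution satisfies
\[
\frac1{z(t_j)}\ge e^{-2\theta}\int_{t_j-\theta}^{t_j}\beta\ge\frac{e^{-2\theta}}L .
\]
Hence $n(t_j)\le2L$.
\end{proof}

For the rest of the paper, $\ep_0$ is the threshold for $\ep$ required by Proposition \ref{period} in dimensions $1$ and $N$ and by Proposition \ref{absorb}. Given $\ep<\ep_0$, we fix $\theta$ and $\sigma_0>0$ accordingly.

\section{Spreading faster than the Fisher-KPP speed}

In this section we prove Theorem \ref{T1}. We use the following compactness property.

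\medskip
\noindent{\bf (C)} {\it Let $(n,w)$ be a bounded global solution of \eqref{Q}, and let $j_i\to\infty$. For any points $x_i$, the translates $(n,w)(\cdot+x_i,\cdot+t_{j_i})$ have a subsequence converging in $C^1_{\rm loc}$ to a bounded entire solution. For a bounded entire solution the integers $j_i$ may be arbitrary. If the first component of the limit vanishes at one point, then both components vanish identically.}
\medskip

The convergence follows from parabolic estimates. For the last sentence, use the strong maximum principle and uniqueness for $n$. Then $w$ is a bounded entire solution of $w_t=d\Delta w-w/\ep$, so it is zero.

The next lemma is a persistence statement of a known type, compare \cite{HaHe,ShXu}.

\begin{lem}\label{persist}
Let $(n,w)$ be a bounded global solution of \eqref{Q} on $\R^N$ with $n\not\equiv0$.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that $\liminf_{t\to\infty}n(y,t)\ge\delta$ for every $y$.
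\item[(ii)] For all $\delta_1,R>0$ there are $\delta_2,t_*>0$ with the following property. If $s\ge t_*$ and $n(y,s)\ge\delta_1$, then $n(x,t)\ge\delta_2$ for all $t\ge s$ and $|x-y|\le R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta$ be the positive Dirichlet eigenfunction of $-\Delta$ on the ball centered at $0$ whose principal eigenvalue is $1/8$. Extend $\zeta$ by zero, and put $F_y(t)=\int n(x+y,t)\zeta^2(x)\,dx$. Since $\Delta\zeta^2=2|\nabla\zeta|^2-\frac14\zeta^2$ in the ball, Young's inequality gives
\[
F_y'\ge\int\Big[n\Big(\frac34-\frac12|\nabla w|^2-\beta n\Big)\Big](x+y,t)\,\zeta^2(x)\,dx .
\]
By {\bf (C)}, if $t$ is large and $F_y(t)$ is small, then $n$ and $\nabla w$ are small on the translated ball. So there is $\delta_0>0$, independent of $y$, such that $F_y'\ge F_y/2$ whenever $t$ is large and $F_y\le\delta_0$.

It follows that $\liminf_{t\to\infty}F_y(t)\ge\delta_0$, and that $F_y(t)\ge\min\{F_y(s),\delta_0\}$ for $t\ge s$ with $s$ large. By {\bf (C)} again, a lower bound for $n(y,s)$ gives one for $F_y(s)$, and a lower bound for $F_y(t)$ gives one for $n(\cdot,t)$ on the ball of radius $R$ about $y$. Both claims follow.
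\end{proof}

By a marker at time $t_j$ we mean a marker of $n(\cdot,t_j)$.

\begin{lem}\label{chain}
Let $(n,w)$ solve \eqref{Q} on the line, with $n\not\equiv0$.
\begin{itemize}
\item[(i)] There are markers at infinitely many times $t_j$, $j\ge0$.
\item[(ii)] Suppose that $(n,w)(t_j)\in\K$ and that $y$ is a marker at time $t_j$. Then there is $y'$ with $|y'-y|\le2D$ and
\[
m_{n(t_{j+1})}(y')\ge3m_*,\qquad J_{n(t_{j+1})}(y')\ge J_{n(t_j)}(y)+2P+7 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $F(t)=\int n(x,t)\operatorname{sech}(x/2)\,dx$ is positive and bounded, and
\[
F'\ge\big(\tfrac34-\|w_x\|_0-\beta\|n\|_0\big)F .
\]
Suppose that there is no marker at time $t_j$ for any large $j$. By Proposition \ref{absorb}, \eqref{mstar} and \eqref{intb}, we then have $F(t_{j+1})\ge e^{3P/4-1}F(t_j)$ for all large $j$. This contradicts the boundedness of $F$.

(ii) Take $y'$ from Proposition \ref{gain} with $\phi=n(t_j)$. By \eqref{approx}, replacing $\S\phi$ by $n(t_{j+1})$ lowers the local mass at $y'$ by at most $m_*$. That is at most a quarter of this mass, so the score drops by at most $1$. Finally, $2T+\frac16\log T-1\ge2P+7$.
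\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Global existence and boundedness follow from Proposition \ref{absorb}. By Lemma \ref{chain}, we can choose an arbitrarily large $j_0$ and markers $y_j$ at the times $t_j$, $j\ge j_0$, such that
\begin{equation}\label{yj}
|y_{j+1}-y_j|\le2D,\qquad y_j\ge y_{j_0}+(2P+6)(j-j_0)-C .
\end{equation}
Here we used that scores and positions of markers differ by a bounded amount.

Within distance $1$ of $y_j$ there is a point at which $n(\cdot,t_j)\ge m_*/2$. If $j_0$ is large, Lemma \ref{persist}(ii) gives $\delta_2>0$ such that
\[
n(x,t)\ge\delta_2\qquad\text{for }|x-y_j|\le2D,\quad t\ge t_j,\quad j\ge j_0 .
\]
For large $t$, \eqref{yj} and \eqref{cstar} give $y_{\lfloor t/P\rfloor}\ge c_*t$. Hence the intervals $[y_j-2D,y_j+2D]$ with $t_j\le t$ cover $[y_{j_0},c_*t]$, and $n(\cdot,t)\ge\delta_2$ there.

The same argument applies to the reflected solution, starting from the marker $-y_{j_0}$. It gives a positive lower bound on $[-c_*t,y_{j_0}]$. By \eqref{change}, this proves \eqref{spread}.
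\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
The spatially constant periodic solution $(n^*,w^*)$ corresponding to $u^*$ is a bounded entire solution on the line. Thus $n^*(0)\le2L$ by Proposition \ref{absorb}. If $u_0\le u^*(0)$ and $v_0=0$, then $(n,w)(0)\in\K$. Repeated use of Proposition \ref{period} shows that the solution is global and bounded.

Now let $N\ge2$, and let $(n,w)$ be a bounded global radial solution with $n\not\equiv0$. Define markers $y\ge1$ and their scores using the radial profile of $n$. Let $e_1$ be a unit vector. If $y_i\to\infty$ and $j_i\to\infty$, every limit in {\bf (C)} with $x_i=y_ie_1$ depends only on $x\cdot e_1$ and $t$. It is therefore a bounded entire solution on the line, and lies in $\K$ at every $t_j$. This has two consequences.

First, there are markers at points $(y,t_j)$ with $y$ and $j$ both arbitrarily large. Indeed, by Lemma \ref{persist}(i) we can choose the sequences so that the limit is nonzero. By Lemma \ref{chain}, the limit has local mass at least $3m_*$ at some point and some time $t_j$. The approximating translates then have a marker there.

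Second, there is $R$ such that each marker $y\ge R$ at a time $t_j\ge R$ is followed by a marker at time $t_{j+1}$, within distance $2D$, whose score is larger by at least $2P+6$. Otherwise, take a sequence of counterexamples with $y_i,j_i\to\infty$. The limit has a marker at the origin at time $0$. Lemma \ref{chain}(ii) applies to it, and by convergence gives the required successor for large $i$, a contradiction.

Start from a marker with $y$ and $j$ sufficiently large. Since scores increase and stay within a bounded distance of positions, all its successors lie in $[R,\infty)$. So \eqref{yj} holds. As before, Lemma \ref{persist}(ii) bounds $n$ from below on $y_{j_0}\le|x|\le c_*t$. It also does so on the fixed ball $|x|\le y_{j_0}$ for large $t$. This proves \eqref{spread}.
\end{proof}

\section{Nonexistence of slow transition front solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
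We work in the variables of \eqref{Q}. Let $(n,w)$ be a front with position $C(t)$. By Proposition \ref{absorb}, it lies in $\K$ at every $t_j$. We show that $\underline c\ge2+7/P$, which exceeds $c_*$.

\smallskip
\noindent{\bf Step 1.} There is $R$ such that, for every $s\in\R$, there is a marker $y$ at some time $t_j\in[s,s+R]$ with $|y-C(s)|\le R$.

Otherwise there are times $s_i$ for which this fails with $R=i$. Translate by $C(s_i)$ in space and by $P\lfloor s_i/P\rfloor$ in time. By {\bf (C)} and the first condition in \eqref{front}, a subsequence converges to a nonzero bounded entire solution. By Lemma \ref{chain}, the limit has local mass at least $3m_*$ at some point and some time $t_j\ge P$. For large $i$ the translates have a marker there, which is a contradiction.

\smallskip
\noindent{\bf Step 2.} We estimate $C(t)-C(s)$.

Let $t\ge s+R$, and choose $l$ with $t_l\le t<t_{l+1}$. Start from the marker of Step 1 and apply Lemma \ref{chain}(ii) repeatedly. We obtain a marker $y_l$ at time $t_l$ with
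\[
y_l\ge C(s)+\Big(2+\frac7P\Big)(t-s)-R_1,
\]
where $R_1$ does not depend on $s$ or $t$. By {\bf (C)}, there is $\delta>0$, also independent of $s$ and $t$, such that $n(y_l,t)\ge\delta$. The second condition in \eqref{front} then gives $y_l\le C(t)+R_2$ for a fixed $R_2$. Therefore
\[
C(t)-C(s)\ge\Big(2+\frac7P\Big)(t-s)-R_1-R_2 .
\]
Dividing by $t-s$ and letting $t-s\to\infty$ completes the proof.
\end{proof}

\end{document}
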